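\documentclass[10pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincor}[maintheorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\B}{\mathscr B}
\newcommand{\T}{\mathcal T}
\newcommand{\A}{\mathcal A}
\newcommand{\M}{\mathcal M}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1.}}

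\title{Stratified braid groups: homotopy type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fixing the multiplicities of the critical points cuts the space of monic squarefree complex polynomials into strata. We prove a Lefschetz theorem for these strata. A stratum with $p$ critical points maps to the classifying space of a framed braid group, and the homotopy fiber of this map is an infinite wedge of spheres of dimension $p-1$. For $p \ge 3$, this wedge is the universal cover of the stratum, up to homotopy. The proof keeps only the level curves of $\log|f|$, and cancels one root at a time against the critical points nearest to it.
\end{abstract}

\maketitle

\section{Introduction}

Counted with multiplicity, a monic squarefree polynomial of degree $n$ has $n-1$ critical points. For a partition $\kappa=\{k_1,\dots,k_p\}$ of $n-1$, write $\Conf_n(\C)[\kappa]$ for the space of such polynomials having $p$ distinct critical points, of multiplicities $k_1,\dots,k_p$. These {\em equicritical strata} and their fundamental groups $\B_n[\kappa]$, the {\em stratified braid groups}, were introduced by Salter \cite{Sal23}. He posed the problem of understanding their topology, as a genus-zero counterpart of the conjecture of Kontsevich--Zorich \cite{KZ97} that strata of abelian differentials are aspherical.

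\para{Main Question} What are the homotopy groups of $\Conf_n(\C)[\kappa]$, and what is the homotopy type of its universal cover?
\medskip

There is a natural space with which to compare the stratum. Following the roots and critical points around a loop gives a monodromy homomorphism $\rho: \B_n[\kappa]\to B_{n+p}$. The differential $df/f$ assigns a winding number to each arc joining a root to $\infty$, and the monodromy preserves these numbers \cite[Section 4]{Sal23}. The braids that preserve the winding numbers, the set of roots, and the multiplicities of the critical points form the {\em framed braid group} $\Gamma_\kappa\le B_{n+p}$. We determine exactly how far the stratum is from being a classifying space for $\Gamma_\kappa$.

\begin{maintheorem}\label{thm:main}
For every $n\ge2$ and every partition $\kappa$ of $n-1$ with $p$ parts, the homotopy fiber of the monodromy map
\[
\Conf_n(\C)[\kappa]\to K(\Gamma_\kappa,1)
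\]
is homotopy equivalent to a wedge of countably infinitely many spheres of dimension $p-1$. In particular, for $p\ge3$,
\[
\widetilde{\Conf_n(\C)[\kappa]}\ \simeq\ \bigvee_{\infty} S^{p-1}.
\]
\end{maintheorem}

Modulo affine changes of variable, the stratum is an affine variety of dimension $p-1$. Theorem \ref{thm:main} thus says that the stratum agrees with $K(\Gamma_\kappa,1)$ below its middle dimension, and no further. The conclusion depends only on the number of critical points, however large the degree and the multiplicities may be.

\begin{maincor}\label{cor:groups}
Let $\kappa$ have $p \ge 2$ parts.
\begin{enumerate}
\item If $p\ge3$, then $\pi_j(\Conf_n(\C)[\kappa])=0$ for $2\le j\le p-2$, and $\pi_{p-1}(\Conf_n(\C)[\kappa])$ is free abelian of infinite rank.
\item For every $\Gamma_\kappa$-module $M$, the map $H_j(\Conf_n(\C)[\kappa];M)\to H_j(\Gamma_\kappa;M)$ is bijective for $j\le p-2$ and surjective for $j=p-1$.
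\item The group $\Gamma_\kappa$ is of type $F_{p-1}$.
\item The map $\rho:\B_n[\kappa]\to\Gamma_\kappa$ is an isomorphism for $p\ge3$. For $p=2$ it is surjective, and its kernel is free of infinite rank.
\end{enumerate}
\end{maincor}

\begin{remark}[Low degrees]
The surjectivity of $\rho$ for $p\ge2$ is the main theorem of \cite{Sal24}, where injectivity for $p\ge3$ is conjectured. Huxford--Salter \cite{HS24} showed that $\rho$ is not injective for $p=2$. Our proof uses neither result, and it explains the difference between the two regimes: the kernel for $p=2$ and the group $\pi_{p-1}$ for $p\ge3$ both come from the spheres of Theorem \ref{thm:main}. It also follows that a stratum is aspherical exactly when $p\le2$.
\end{remark}

\para{Isoresidual fibers} Let $\mathcal H(\mu)$ be the stratum of meromorphic differentials on $\CP^1$ with labeled zeroes and poles of orders $\mu=(k_1,\dots,k_p,-1^{n+1})$. Prescribing the vector $\mathbf r$ of residues defines an {\em isoresidual fiber} $\mathcal F_{\mathbf r}\subset\mathcal H(\mu)$. Call $\mathbf r$ {\em nonresonant} if no nonempty proper subset of its entries sums to zero. Chen--Mullane--Salter--Tahar \cite{CMST26} show that the nonresonant fibers form a fiber bundle, and ask when a fiber is $\pi_1$-injective in its stratum. Their theorem transfers ours to all of these fibers.

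\begin{maincor}\label{cor:isores}
Suppose that $p\ge3$ and $\mathbf r$ is nonresonant. Then every component of $\mathcal F_{\mathbf r}$ is $\pi_1$-injective in $\mathcal H(\mu)$, and its universal cover is homotopy equivalent to an infinite wedge of $(p-1)$-spheres.
\end{maincor}

We make no claim about resonant residues, poles of higher order, or positive genus.

\para{From polynomials to potentials} The homotopy fiber in Theorem \ref{thm:main} is a submanifold $X$ of Teichm\"uller space, and the main task is to show that $X$ is $(p-2)$-connected. We first show that no homotopical information is lost by remembering only the {\em potential} $\log|f|$ up to isotopy. Potentials are flexible enough to admit surgery. Fix a root $z$, and fill its basin with level circles until they reach a critical point. The arcs from $z$ to the critical points reached form a simplex in a highly connected arc complex. Crushing the basin to a point produces the potential of a polynomial of degree $n-1$. This sets up an induction on $n$, which succeeds whenever some critical point is multiple.

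When all critical points are simple, the induction falls short by one degree. We show that half twists of critical points act trivially on the one homology group that might survive. We then show that the coinvariants of this group vanish, by comparing with the space of all squarefree polynomials, whose other strata are by then understood.

\para{Related work} The prototype for Theorem \ref{thm:main} is Hattori's theorem \cite{Hat75} that the complement of a generic hyperplane arrangement is a skeleton of a torus; it is also an ingredient in the proof. In positive genus, Chen--Huang--Qiu--Yu \cite{CHQY26a,CHQY26b} have found many strata of differentials that are not aspherical, and Tosteson \cite{Tos26} has proved a homological $h$-principle for strata with many simple zeroes. Theorem \ref{thm:main} is an $h$-principle for homotopy groups, with a sharp range and with no need for simple zeroes.

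Dougherty--McCammond \cite{DM22} study polynomials through their level curves. The comparison in Section \ref{sec:potentials} between functions and functions equipped with a transverse measure follows the idea of Kudryavtseva's framed Morse functions \cite{Kud11}. Our arc complex is a variant of one studied by Hatcher--Wahl \cite{HW10}.

\para{Outline} Section \ref{sec:marked} realizes the homotopy fiber inside Teichm\"uller space and states the connectivity result, Theorem \ref{thm:conn}. Section \ref{sec:potentials} passes from polynomials to potentials, and Section \ref{sec:cancel} studies the operation of cancelling a root. The inductive step is carried out in Section \ref{sec:multiple} for strata with a multiple critical point, and in Section \ref{sec:generic} for the generic stratum. Section \ref{sec:end} shows that there are infinitely many spheres and deduces the results stated above.

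\section{Marked strata and framed braid groups}\label{sec:marked}

In this section we construct the marked stratum $X$ and identify it with the homotopy fiber of Theorem \ref{thm:main} (Lemma \ref{lem:fiber}). Throughout, ``$(-1)$-connected'' means nonempty.

\begin{definition}[Weighted sphere]
A {\em weighted sphere} $\Sigma$ is an oriented sphere with the following distinct marked points: a set $Z$ of $n\ge2$ {\em roots}, a finite set $W$ of {\em critical points}, and a point $\infty$. Each $w\in W$ has an {\em order} $k_w\ge0$, and $\sum k_w=n-1$. Roots have order $-1$. If the orders $k_w$ are all positive and form the partition $\kappa$, we say that $\Sigma$ has {\em profile} $\kappa$.
\end{definition}

Points of order zero will appear only in an intermediate step. Isotopies of $\Sigma$ fix the marked points, and the interior of an arc is required to avoid them.

Let $\T(\Sigma)$ be the Teichm\"uller space of $\Sigma$. A point of $\T(\Sigma)$ places $Z$ and $W$ in $\C$, up to the affine group $\Aff$. Set
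\[
f(x)=\prod_{z\in Z}(x-z),\qquad g(x)=\prod_{w\in W}(x-w)^{k_w},\qquad \omega=\frac{ng}{f}\,dx .
\]
The differential $\omega$ does not depend on the affine coordinate. Its residue at a root $z$ is $r_z=ng(z)/f'(z)\ne0$. A polynomial of degree $n-1$ is determined by its values on $Z$, so $f'=ng$ if and only if every $r_z$ equals $1$. In that case $\omega=df/f$, and we call the point a {\em marked polynomial}.

\para{Framings} A {\em framing} of $\Sigma$ is a choice of holomorphic logarithms $\ell=(\ell_z)_{z\in Z}$ of the functions $r_z$ on the contractible space $\T(\Sigma)$. This has a topological meaning. Let $a$ be a smooth arc from a root $z$ to $\infty$, radial near its ends, and let $\theta(a)$ be the total change in the argument of $\omega(\dot a)$ along $a$. Then $\theta(a)\equiv-\arg r_z \pmod{2\pi}$, so
\[
\psi(a)=\frac{\theta(a)+\im\ell_z}{2\pi}
\]
is an integer, which by continuity is constant on $\T(\Sigma)$. Where $\ell=0$, it is the winding number of $a$ relative to the horizontal direction of $df/f$.

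The functions $\psi$ obtained in this way are the {\em relative winding number functions} of \cite[Section 4]{Sal23} and \cite[Section 2]{Sal24}. They are characterized by the rule that a Dehn twist about a curve $c$ changes $\psi(a)$ by the algebraic intersection number of $a$ and $c$, times one plus the sum of the orders enclosed by $c$. Such a function can be prescribed arbitrarily on one arc from each root, and is then determined. We refer to $\psi$ and $\ell$ interchangeably as the framing.

\begin{definition}[Marked stratum]
The {\em marked stratum} of a framed weighted sphere is
\[
X(\Sigma,\psi)=\ell^{-1}(0)\subset\T(\Sigma).
\]
It consists of the marked polynomials whose winding number function is $\psi$.
\end{definition}

\para{Period coordinates} Given a marked polynomial, choose bump functions $\chi_w$ with small disjoint supports, with $\chi_w=1$ near $w\in W$. For small $\delta\in\C^W$, the closed form
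\begin{equation}\label{eq:rel}
\omega_\delta=\omega+\sum_{w\in W}\delta_w\,d\chi_w
\end{equation}
defines a new translation structure on $\Sigma$. The residues are unchanged, and the period of an arc from $w'$ to $w$ changes by $\delta_w-\delta_{w'}$. Residues and relative periods are local coordinates on a stratum of meromorphic differentials. Hence $X(\Sigma,\psi)$ is a complex manifold of dimension $|W|-1$, with local coordinate $\delta\in\C^W/\C$.

The equations $r_z=1$ define a smooth closed subvariety $\mathcal F$ of the affine variety $\M_{0,n+|W|+1}$, and $X(\Sigma,\psi)$ is a covering space of a union of components of $\mathcal F$. By the Andreotti--Frankel theorem, $\mathcal F$ has the homotopy type of a finite complex of dimension at most $|W|-1$. Therefore
\begin{equation}\label{eq:dim}
X(\Sigma,\psi)\text{ has the homotopy type of a complex of dimension at most }|W|-1.
\end{equation}

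\begin{lemma}\label{lem:forget}
Let $\Sigma'$ be obtained from $\Sigma$ by unmarking a point of order zero. Then the framings of $\Sigma$ and $\Sigma'$ correspond, and $X(\Sigma,\psi)\to X(\Sigma',\psi)$ is a homotopy equivalence.
\end{lemma}
\begin{proof}
The residues do not depend on the position of the point. The map is therefore a restriction of the bundle $\T(\Sigma)\to\T(\Sigma')$, whose fibers are disks.
\end{proof}

\para{The comparison map} Now let $\Sigma$ have profile $\kappa$. Consider the configuration space of pairs $(f,g)$ of coprime monic polynomials, with $f$ squarefree of degree $n$ and $g$ having roots of multiplicities $\kappa$. It is aspherical, and its fundamental group is the subgroup of $B_{n+p}$ preserving the orders of the strands. Let $Y_\kappa$ be its covering space consisting of the triples $(f,g,\ell)$, where $\ell$ assigns a logarithm of $r_z$ to each root $z$ of $f$. There is an embedding
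\[
\iota:\Conf_n(\C)[\kappa]\to Y_\kappa,\qquad f\mapsto(f,f'/n,0).
\]

\begin{lemma}\label{lem:fiber}
The space $Y_\kappa$ is a $K(\Gamma_\kappa,1)$. For every framing $\psi$, the space $X(\Sigma,\psi)$ is nonempty and is homotopy equivalent to the homotopy fiber of $\iota$.
\end{lemma}
\begin{proof}
We first check that $Y_\kappa$ is connected, that is, that braids act transitively on framings. A full twist of two roots $z,z'$ changes both $\ell_z$ and $\ell_{z'}$ by $-2\pi i$ and fixes the other logarithms. For $n\ge3$, these twists generate all changes with sum in $4\pi i\Z$. A half twist of two roots changes $\sum\ell_z$ by $-2\pi i$, which gives transitivity. For $n=2$, moving a root $z$ around the simple critical point changes $\ell_z$ alone by $2\pi i$.

Thus $Y_\kappa$ is connected and aspherical, and its fundamental group is the stabilizer $\Gamma_\kappa$ of a framing. Its universal cover is $\T(\Sigma)\times\widetilde{\Aff}$, where the universal cover $\widetilde{\Aff}$ of $\Aff$ is contractible. The preimage there of the nonempty set $\iota(\Conf_n(\C)[\kappa])$ is $X(\Sigma,\psi)\times\widetilde{\Aff}$.
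\end{proof}

Most of the paper is devoted to the following statement, which is proved by induction on $n$.

\begin{theorem}\label{thm:conn}
If $\Sigma$ has profile $\kappa$ with $p$ parts, then $X(\Sigma,\psi)$ is $(p-2)$-connected for every framing $\psi$.
\end{theorem}

\section{Potentials}\label{sec:potentials}

Here we replace $X(\Sigma,\psi)$ by a space $E(\Sigma,\psi)$ of functions up to isotopy. The latter is not Hausdorff in general, but it has the same weak homotopy type (Lemma \ref{lem:criterion}). Points of order zero are allowed in this section.

\subsection{Level curves}

\begin{definition}[Potential, type]
A {\em potential} on $\Sigma$ is a continuous function $u:\Sigma\setminus(Z\cup\{\infty\})\to\R$ with the following properties.
\begin{itemize}
\item It tends to $-\infty$ at each root and to $+\infty$ at $\infty$.
\item Near each point it has the form $\mathrm{const}+\re\zeta^d$ in some continuous chart $\zeta$ centered there, where $d=k_w+1$ at $w\in W$ and $d=1$ elsewhere.
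\end{itemize}
Potentials $u$ and $u'$ have the same {\em type} if $u'-u\circ\phi$ is constant for some homeomorphism $\phi$ isotopic to the identity. The {\em heights} $h(u)=(u(w))_{w\in W}\in\R^W/\R$ depend only on the type.
\end{definition}

A marked polynomial has the potential $\log|f|$, whose level curves are the vertical leaves of $df/f$.

At $w\in W$, the level set of a potential has $2k_w+2$ branches. They separate $k_w+1$ {\em ascending} sectors from $k_w+1$ {\em descending} ones. The {\em critical graph} $K$ is the union of the components of level sets that meet $W$. It is a finite graph with vertex set $W$, and each edge has an upper and a lower side. The rest of the domain of $u$ is a union of annuli foliated by level circles. One of these annuli surrounds each root, one surrounds $\infty$, and the others have both ends on $K$.

A potential has no local extrema. Calling the side of a Jordan curve away from $\infty$ its {\em inside}, we obtain a maximum principle:
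\begin{equation}\label{eq:max}
\text{if $u\le t$ along a Jordan curve, then $u\le t$ inside it.}
\end{equation}
Likewise, every level circle has a root inside it.

\begin{lemma}\label{lem:leaves}
The set of marked polynomials whose potential has a given type is nonempty and contractible.
\end{lemma}
\begin{proof}
Let $u$ be a potential, and let $K_0$ be a component of its critical graph. By \eqref{eq:max}, the upper sides of the edges of $K_0$ all face the complementary region of $K_0$ containing $\infty$. So exactly one annulus abuts $K_0$ from above, and it runs once along each edge.

To realize $u$ by a marked polynomial, we must make each annulus into a flat cylinder and glue the cylinders along $K$. The height of a cylinder is given by $u$. Its circumference must be $2\pi$ times the number of roots inside it. We must then assign positive lengths to the edges of $K$ so that the lengths along the top of each annulus add up to its circumference. The corresponding condition along the bottom of an annulus follows: by the first paragraph, the total length there is the sum of the circumferences of the annuli immediately below.

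Each edge lies along the top of exactly one annulus, so the possible lengths form a product of open simplices. What remains is a twist parameter in $\R$ for each annulus with both ends on $K$. Every choice gives a translation structure with the required zeroes and residues, hence a marked polynomial. Lengths and twists are the usual cylinder coordinates, and they identify the set in question with the product of these simplices and a Euclidean space.
\end{proof}

In particular, a type determines a framing. Call an arc from a root to $\infty$ {\em ascending} if $u$ increases along it. Such an arc is transverse to the vertical foliation, so the framing of $u$ is the one that vanishes on ascending arcs.

\subsection{The space of types}

Let $E(\Sigma,\psi)$ be the set of types with framing $\psi$. Give it the quotient topology from the surjection
\[
\lambda:X(\Sigma,\psi)\to E(\Sigma,\psi),\qquad f\mapsto\log|f|.
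\]
We need a description of this topology that does not refer to polynomials.

A {\em standard disk} for $u$ at $w$ is a closed disk $D$ about $w$, containing no other marked point, such that $u|_{\partial D}$ has exactly $d=k_w+1$ local maxima, all above $u(w)$, and $d$ local minima, all below $u(w)$. A small round disk in the chart $\zeta$ is an example.

\begin{lemma}\label{lem:disk}
The restriction of a potential to a standard disk at $w$ is determined, up to isotopy relative to $\partial D$ and $w$, by its boundary values and its value at $w$.
\end{lemma}
\begin{proof}
The ascending sectors lie in distinct components of $\{u>u(w)\}\cap D$, since otherwise a descending sector would be cut off from $\partial D$ and would lead to a local minimum. Every component contains a local maximum of $u|_{\partial D}$. So there are $d$ components, each containing one maximum. The same holds for descending sectors and minima.

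It follows that the level set through $w$ is a star, ending at the $2d$ points of $\partial D$ where $u=u(w)$. Each complementary region is foliated by parallel level arcs, each joining the two boundary points of the region where $u$ takes a given value. This description depends only on the stated data. Two such potentials therefore differ by a homeomorphism of $D$ fixing $\partial D$ and $w$, and the Alexander trick completes the proof.
\end{proof}

Fix disjoint standard disks for $u$ at all points of $W$, and let $\varepsilon>0$ be sufficiently small. The {\em basic neighborhood} $O$ of $u$ is the set of types of potentials that agree with $u$ outside these disks and differ from $u$ by less than $\varepsilon$ at each $w$.

\begin{lemma}\label{lem:criterion}
The basic neighborhoods form a basis for the topology of $E(\Sigma,\psi)$, and $h$ maps each of them homeomorphically onto a convex open subset of $\R^W/\R$.

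Moreover, let $N$ be a smooth manifold and $c:N\to E(\Sigma,\psi)$ a continuous surjection with contractible fibers, such that $h\circ c$ is a smooth submersion. Then $c$ is a weak homotopy equivalence. In particular, $\lambda$ is a weak homotopy equivalence.
\end{lemma}
\begin{proof}
Realize $u$ by a marked polynomial, and take the bump functions in \eqref{eq:rel} to be supported in the standard disks. The potential of $\omega_\delta$ is $u+\sum(\re\delta_w)\chi_w$. Thus $h\circ\lambda$ is a submersion, and $\lambda$ is locally constant on its fibers. Since the fibers of $\lambda$ are connected, $E(\Sigma,\psi)$ is the leaf space of the foliation defined by this submersion. The image of the transversal given by real $\delta$ with $|\delta_w|<\varepsilon$ is therefore open, and $h$ maps it homeomorphically onto a convex open set. By Lemma \ref{lem:disk}, this image is $O$. This proves the first assertion.

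Over a basic neighborhood, $c$ is a submersion onto a convex set, and so is a Serre microfibration. A Serre microfibration with contractible fibers is a Serre fibration \cite[Lemma 2.2]{Wei05}, hence here a weak equivalence. Finally, a map that is a weak equivalence over each member of a basis of its target is a weak equivalence \cite[Theorem 6]{McC66}. This last result requires no separation axioms.
\end{proof}

\section{Cancelling a root}\label{sec:cancel}

In this section we cover $X=X(\Sigma,\psi)$ by closed sets indexed by arcs, and identify their intersections with marked strata having one root fewer (Proposition \ref{prop:collapse}). Throughout, $\Sigma$ has profile $\kappa$ with $p$ parts, $n\ge3$, and $z$ is a fixed root.

\subsection{The arc complex}

\begin{definition}[The complex $\A$]
The vertices of $\A$ are the isotopy classes of arcs from $z$ to a point of $W$. A set of vertices spans a simplex if the arcs can be made disjoint except at $z$. In particular, they end at distinct points of $W$.
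\end{definition}

\begin{lemma}\label{lem:arcs}
The complex $\A$ is $(p-2)$-connected.
\end{lemma}
\begin{proof}
We use the following result of Hatcher--Wahl \cite[Proposition 7.2]{HW10}. On a connected surface, consider arcs from a nonempty finite set of boundary points to $m$ interior points. The complex of systems of such arcs, disjoint except at the boundary points, is $(m-2)$-connected.

Let $\A^+\supset\A$ be the complex in which the arcs of a simplex may also share endpoints in $W$. It is contractible by the surgery flow of \cite{Hat91}. Indeed, fix an arc $\beta$. Given a simplex, take its crossing with $\beta$ that is nearest to $z$ along $\beta$, and reroute the crossing arc to $z$ along $\beta$. The new arc joins $z$ to $W$, is disjoint from the simplex, and has fewer crossings. This flows $\A^+$ into the star of $\beta$.

Call a simplex $\eta$ of $\A^+$ {\em bad} if each of its endpoints in $W$ is used at least twice. If there are $s$ such endpoints, then $\dim\eta\ge2s-1\ge s$. Let $G_\eta$ be the subcomplex of the link of $\eta$ consisting of simplices whose endpoints in $W$ are distinct from one another and from those of $\eta$. Cut $\Sigma$ along $\eta$. Every piece has a corner at $z$, and $G_\eta$ is the join of the Hatcher--Wahl complexes of the pieces. These have $p-s$ interior points in total, so $G_\eta$ is $(p-s-2)$-connected, hence $(p-2-\dim\eta)$-connected. By the link argument \cite[Proposition 2.1]{HV17}, this bound for all bad $\eta$ implies that $(\A^+,\A)$ is $(p-1)$-connected.
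\end{proof}

\subsection{Covering the marked stratum}

The {\em basin} $B$ of a potential $u$ is the component of $\Sigma\setminus K$ containing $z$. Its closure $\overline B$ is an embedded closed disk. Otherwise $B$ would have two corners at some vertex $w$, and a Jordan curve through $B$ and $w$ would have an ascending sector on each side, contrary to \eqref{eq:max}. Joining $z$ within $B$ to the vertices on $\partial B$ thus gives a simplex $\sigma(u)$ of $\A$, which depends only on the type of $u$. For a simplex $\sigma$, set
\[
C_\sigma=\{f\in X\mid \sigma(\log|f|)\supseteq\sigma\},\qquad
C_\sigma^\circ=\{f\in X\mid \sigma(\log|f|)=\sigma\}.
\]

\begin{lemma}\label{lem:corners}
The sets $C_\alpha$, for $\alpha$ a vertex of $\A$, form a locally finite closed cover of $X$, and there is a triangulation of $X$ in which they are subcomplexes. Each $C_\sigma=\bigcap_{\alpha\in\sigma}C_\alpha$ is a manifold with corners whose interior is $C_\sigma^\circ$. In particular, $C_\sigma^\circ\to C_\sigma$ is a homotopy equivalence.
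\end{lemma}
\begin{proof}
Let $f\in C_\eta^\circ$, and let $t$ be the height of $\partial B$. The basin is swept out by the horizontal rays from $z$, up to the least height at which one of them meets a zero of $df/f$. Below a height slightly greater than $t$, the only zeroes met by these rays are the endpoints of $\eta$. This persists under a small deformation. Hence the simplex of any nearby marked polynomial consists of those arcs of $\eta$ whose endpoints have the least height.

Near $f$, the set $C_\sigma$ is therefore empty unless $\sigma\subseteq\eta$. In that case it is defined by requiring the endpoints of $\sigma$ to have a common height, and the other endpoints of $\eta$ to have at least that height. These conditions are linear in period coordinates, and all the assertions follow.
\end{proof}

\subsection{Collapsing the basin}

Let $\Sigma/\sigma$ be the weighted sphere obtained by collapsing the arcs of $\sigma$ to a single critical point $\bar w$. Its order is $d-1$, where $d$ is the sum of the orders of the endpoints of $\sigma$ in $W$. Thus $\Sigma/\sigma$ has $n-1$ roots and $p-|\sigma|+1$ critical points. All of the latter have positive order, unless $\sigma$ is a single arc ending at a simple critical point.

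The order of $\bar w$ is the sum of the orders of the collapsed points, including $z$. The restriction of $\psi$ to arcs disjoint from $\sigma$ is therefore a framing of $\Sigma/\sigma$, which we denote by $\psi/\sigma$.

Suppose that $\sigma(u)=\sigma$. Up to isotopy, collapsing $\overline B$ is the same as collapsing $\sigma$. Since $u$ is constant on $\partial B$, it descends to a function $\bar u$ on $\Sigma/\sigma$. Each vertex $w$ of $\partial B$ contributes $2k_w$ branches to the level set through $\bar w$, so $\bar u$ is a potential. Ascending arcs from the other roots miss $\overline B$, so $\bar u$ has framing $\psi/\sigma$. We obtain a map
\[
c_\sigma:C_\sigma^\circ\to E(\Sigma/\sigma,\psi/\sigma).
\]

\begin{proposition}\label{prop:collapse}
The map $c_\sigma$ is a weak homotopy equivalence. Consequently,
\[
C_\sigma\simeq X(\Sigma/\sigma,\psi/\sigma).
\]
\end{proposition}
\begin{proof}
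We verify the hypotheses of Lemma \ref{lem:criterion}.

\para{Fibers} Let $\bar u$ be a potential on $\Sigma/\sigma$ with framing $\psi/\sigma$. We claim that exactly one type with simplex $\sigma$ and framing $\psi$ collapses to the type of $\bar u$.

Call the corners between consecutive arcs of $\sigma$ at $z$ the {\em gaps}, and single out one of them. If $u$ collapses to $\bar u$, then each gap faces an edge of $\partial B$, and above this edge lies one of the $d$ ascending sectors at $\bar w$. The orders $k_w$ dictate the positions of these sectors relative to one another. So $u$ is recovered from $\bar u$ as follows. Choose the sector faced by the distinguished gap. Open $\bar w$ into a polygon, and fill the polygon with a basin. Finally, identify the result with $\Sigma$, in a way that matches $\sigma$ and induces the given marking of $\Sigma/\sigma$. This identification is unique up to powers of the Dehn twist about the boundary of a neighborhood of $\sigma$.

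Together, these choices amount to choosing an ascending sector in the universal cover of a punctured neighborhood of $\bar w$. Number those sectors consecutively by $m\in\Z$, and let $u_m$ be the resulting potentials. Let $a_m$ be an arc that leaves $z$ through the distinguished gap, spirals around $\sigma$ to the $m$th sector, and then ascends to $\infty$. It is isotopic to an ascending arc for $u_m$. The framing of $u_m$ agrees with $\psi$ on arcs from the other roots, so it equals $\psi$ if and only if $\psi(a_m)=0$.

Between consecutive ascending sectors, the gradient of $\re\zeta^d$ makes one full turn relative to the radial direction. Hence $\psi(a_{m+1})-\psi(a_m)$ is $\pm1$, with a sign independent of $m$. Exactly one $m$ has $\psi(a_m)=0$, which proves the claim. By Lemma \ref{lem:leaves}, $c_\sigma$ is surjective with contractible fibers.

\para{Continuity} Let $f\in C_\sigma^\circ$ have potential $u$. Choose disjoint standard disks for $\bar u$. The disk at $\bar w$ has as its preimage a disk neighborhood $D$ of $\overline B$ in $\Sigma$. Take the bump functions in \eqref{eq:rel} to be supported in $D$ and in the remaining standard disks. A nearby point of $C_\sigma^\circ$ then has a potential that agrees with $u$ outside these disks, and whose closed basin lies in the interior of $D$. Its collapse lies in the corresponding basic neighborhood of $\bar u$. Thus $c_\sigma$ is continuous.

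Finally, $h\circ c_\sigma$ records the common height of the endpoints of $\sigma$ together with the remaining heights. By the local description in Lemma \ref{lem:corners}, it is a submersion. The last assertion follows from Lemmas \ref{lem:criterion} and \ref{lem:corners}.
\end{proof}

Cancelling $z$ against a simple critical point leaves a point of order zero, and so loses a critical point. The next result will compensate for this loss.

\begin{proposition}\label{prop:simple}
Let $\sigma=\{\alpha,\beta\}$ be an edge of $\A$, and suppose that $\alpha$ ends at a simple critical point. Then the inclusion $C_\sigma\to C_\alpha$ is a homotopy equivalence.
\end{proposition}
\begin{proof}
Unmark the point of order zero in $\Sigma/\alpha$. The arc $\beta$ now has only one marked endpoint, and collapsing it identifies the resulting framed weighted sphere with $(\Sigma/\sigma,\psi/\sigma)$. By Lemmas \ref{lem:forget} and \ref{lem:criterion}, unmarking induces a weak equivalence
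\[
F:E(\Sigma/\alpha,\psi/\alpha)\to E(\Sigma/\sigma,\psi/\sigma).
\]
The set $N=C_\alpha^\circ\cup C_\sigma^\circ$ is a manifold with interior $C_\alpha^\circ$ and boundary $C_\sigma^\circ$. Define $c:N\to E(\Sigma/\sigma,\psi/\sigma)$ to be $F\circ c_\alpha$ on the interior and $c_\sigma$ on the boundary.

We claim that $c$ is continuous at each $f\in C_\sigma^\circ$. Choose $u$, $D$ and the other disks as in the preceding proof. A nearby point of $C_\alpha^\circ$ has a potential that agrees with $u$ outside the disks, and its closed basin lies in $D$. After we collapse this basin and unmark its image, just one marked point remains in $D$, namely the endpoint of $\beta$. It has the same order as $\bar w$, and its height is close to that of $\bar w$. So the resulting type again lies in the basic neighborhood of $\bar u$, and the claim follows.

The inclusion $C_\alpha^\circ\to N$ and the restriction $c|_{C_\alpha^\circ}$ are weak equivalences, so $c$ is one too. Since $c|_{C_\sigma^\circ}$ is a weak equivalence, so is the inclusion $C_\sigma^\circ\to N$. Finally, $C_\sigma^\circ\to C_\sigma$ and $N\to C_\alpha$ are homotopy equivalences by Lemma \ref{lem:corners}.
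\end{proof}

\section{Strata with a multiple critical point}\label{sec:multiple}

We now begin the inductive step. In this section and the next, {\em we assume that $n\ge3$ and that Theorem \ref{thm:conn} holds for weighted spheres with $n-1$ roots}. We keep the notation of Section \ref{sec:cancel} and take $p\ge2$, since the case $p=1$ is contained in Lemma \ref{lem:fiber}. Call a vertex of $\A$ {\em simple} if it ends at a simple critical point.

\begin{lemma}\label{lem:nerve}
One can obtain a $(p-2)$-connected space $X^+$ from $X$ by attaching $(p-1)$-cells along maps $S^{p-2}\to C_\alpha$, with $\alpha$ simple. In particular, $X$ is $(p-3)$-connected.
\end{lemma}
\begin{proof}
If $\alpha$ is simple, then $C_\alpha$ is $(p-3)$-connected, by Proposition \ref{prop:collapse}, Lemma \ref{lem:forget} and the inductive hypothesis. Attach $(p-1)$-cells to each such $C_\alpha$ to make it $(p-2)$-connected, and let $X^+$ be the result. This does not change the intersections of two or more members of the cover.

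For every other simplex $\sigma$, the sphere $\Sigma/\sigma$ has $p-|\sigma|+1$ critical points, all of positive order. So $C_\sigma$ is $(p-|\sigma|-1)$-connected. In particular it is nonempty, and the nerve of the cover is $\A$.

We apply the nerve theorem in the form \cite[Theorem 10.6]{Bjo95}: if a complex is covered by subcomplexes whose nonempty $s$-fold intersections are $(k-s+1)$-connected for all $s\ge1$, and the nerve is $k$-connected, then the complex is $k$-connected. By the above and Lemma \ref{lem:arcs}, the hypotheses hold for $X^+$ with $k=p-2$.
\end{proof}

\begin{proposition}\label{prop:multiple}
If some part of $\kappa$ is at least $2$, then $X$ is $(p-2)$-connected.
\end{proposition}
\begin{proof}
Let $\alpha$ be simple. Choose an arc $\beta$ from $z$ to a multiple critical point, disjoint from $\alpha$ except at $z$. By Proposition \ref{prop:simple}, every map $S^{p-2}\to C_\alpha$ is homotopic to a map into $C_{\{\alpha,\beta\}}\subset C_\beta$. The space $C_\beta$ is $(p-2)$-connected. So all the attaching maps in Lemma \ref{lem:nerve} are nullhomotopic in $X$, and $X$ is a retract of $X^+$.
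\end{proof}

\section{The generic stratum}\label{sec:generic}

It remains to treat $\kappa=\{1,\dots,1\}$, where $p=n-1\ge2$. By Lemma \ref{lem:nerve}, the first homology group that could be nonzero is
\[
V=\widetilde H_{p-2}(X;\Z).
\]
Let $\Lambda$ be the kernel of the map $\Gamma_\kappa\to B_n$ that forgets the critical points. In Section \ref{sub:twists} we show that half twists of critical points act trivially on $V$. In Section \ref{sub:gysin} we show that these half twists generate $\Lambda$, and that the coinvariants $V_\Lambda$ vanish. The case $p=3$ needs additional care, because there we must control $\pi_1(X)$ and not just its abelianization.

\subsection{Half twists}\label{sub:twists}

\begin{lemma}\label{lem:onto}
For every edge $\sigma$ of $\A$, the map $\widetilde H_{p-2}(C_\sigma)\to V$ is surjective. If $p=3$, then $\pi_1(C_\sigma)\to\pi_1(X)$ is surjective as well.
\end{lemma}
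\begin{proof}
Let $V_\sigma$ be the image of $\widetilde H_{p-2}(C_\sigma)$. By Lemma \ref{lem:nerve}, the subgroups $V_\alpha$ generate $V$. Every vertex is simple, so Proposition \ref{prop:simple} gives $V_\alpha=V_\sigma=V_\beta$ for each edge $\sigma=\{\alpha,\beta\}$. Since $\A$ is connected, all of these subgroups coincide, and so they equal $V$.

Let $p=3$. Then $X$ is connected, as are the spaces $C_\sigma$ for vertices and edges. The space $X$ is homotopy equivalent to the homotopy colimit of the $C_\sigma$ over $\A$. Let $X_1$ be the part of the homotopy colimit lying over the $1$-skeleton of $\A$. The rest is attached by cells of dimension at least $2$, so $\pi_1(X_1)\to\pi_1(X)$ is surjective.

Now $X_1$ is a graph of spaces in which every edge map is a homotopy equivalence. Hence all vertex and edge spaces determine one and the same normal subgroup of $\pi_1(X_1)$. Its image in $\pi_1(X)$ is normal, and it normally generates $\pi_1(X)$ by Lemma \ref{lem:nerve}. So this image is all of $\pi_1(X)$.
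\end{proof}

The generic stratum is the complement in $\Conf_n(\C)$ of a hypersurface. The stratum $\{2,1,\dots,1\}$ is connected and dense in this hypersurface. A {\em meridian} is a small loop around that stratum, joined to the basepoint by any path. All meridians are conjugate in $\B_n[\kappa]$, and they generate the kernel of $\B_n[\kappa]\to B_n$.

\begin{lemma}\label{lem:twist}
Let $\gamma$ be an arc joining two critical points. Then the half twist $\tau$ about $\gamma$ acts trivially on $V$. If $p=3$, then $\pi_1(X)$ is abelian.
\end{lemma}
\begin{proof}
Choose an edge $\sigma=\{\alpha,\beta\}$ of $\A$ such that $\alpha,\beta,\gamma$ bound a triangle with no marked point inside. Collapsing $\gamma$ gives a framed weighted sphere $(\Sigma',\psi')$ with one double critical point. The arcs $\alpha$ and $\beta$ become a single arc $\alpha'$ up to isotopy, and $\Sigma'/\alpha'=\Sigma/\sigma$. Write $X'=X(\Sigma',\psi')$.

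\para{Breaking the double zero} Given a point of $X'$ and a direction at the double zero, there is a local surgery that replaces this zero by two simple zeroes, joined by a short saddle connection in the given direction. The surgery changes nothing outside a small disk; see \cite[Section 4.2]{KZ03} and \cite[Section 8.1]{EMZ03}. We take the length of the saddle connection to be a sufficiently small continuous function on $X'$.

Let $L\to X'$ be the bundle whose fiber is the universal cover $\R$ of the circle of directions. That is, a point of $L$ is a point of $X'$ together with a direction at the double zero and a marking that respects this direction. It determines a marking of the new surface in which the short saddle connection is $\gamma$. Residues are unchanged, as are the winding numbers of arcs missing the small disk. The surgery therefore defines a map
\[
b:L\to X.
\]
The cone angle at the double zero is $6\pi$. Turning the direction through $3\pi$ exchanges the two new zeroes by a half twist and returns us to the same unmarked surface:
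\begin{equation}\label{eq:turn}
b(\xi+3\pi)=\tau^{\pm1}\,b(\xi)\qquad\text{for all }\xi\in L.
\end{equation}
In particular, $\tau\circ b$ is homotopic to $b$.

\para{The map $b$ carries $V$} Let $C^\circ_{\alpha'}\subset X'$ be defined as in Section \ref{sec:cancel}. At a point of $C^\circ_{\alpha'}$, the basin has one corner, and it lies at the double zero. Break the zero vertically, in such a way that the new saddle connection appears in this corner as an edge of $\partial B$. Mark the result so that the triangle formed by this edge and $z$ is the triangle $\alpha\beta\gamma$. This defines a continuous section $e$ of $L$ over $C^\circ_{\alpha'}$, and $b\circ e$ takes values in $C^\circ_\sigma$.

This surgery changes no heights. Its only effect on the critical graph is to insert the new edge, which disappears when the basin is collapsed. Hence $c_\sigma\circ b\circ e=c_{\alpha'}$. By Proposition \ref{prop:collapse}, the map $b\circ e:C^\circ_{\alpha'}\to C^\circ_\sigma$ is a weak equivalence. Lemma \ref{lem:onto} now shows that $b_*:\widetilde H_{p-2}(L)\to V$ is surjective. Since $\tau\circ b\simeq b$, the half twist acts trivially on $V$.

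\para{The case $p=3$} Here $X'$ is connected by Proposition \ref{prop:multiple}, and the same argument shows that $b_*:\pi_1(L)\to\pi_1(X)$ is surjective. Placing two chosen roots at $0$ and $1$ gives a $\tau$-invariant map $X\to\Conf_n(\C)[\kappa]$. It identifies $\pi_1(X)$ with the normal subgroup $\ker\rho$ of $\B_n[\kappa]$. By \eqref{eq:turn}, the formula $(\xi,t)\mapsto b(\xi+t)$ induces a map
\[
L\times(\R/3\pi\Z)\to\Conf_n(\C)[\kappa].
\]
The circle factor maps to a meridian: it is a small loop along which the squared difference of the two nearby critical points winds once around $0$. So one meridian centralizes $\pi_1(X)$. By normality, all meridians do. But $\pi_1(X)$ lies in the kernel of $\B_n[\kappa]\to B_n$, which is generated by meridians. It is therefore abelian.
\end{proof}

\subsection{Comparison with all squarefree polynomials}\label{sub:gysin}

\begin{lemma}\label{lem:coinv}
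The group $\Lambda$ is generated by half twists about arcs joining critical points, and $V_\Lambda=0$.
\end{lemma}
\begin{proof}
Let $P$ be the universal cover of $\Conf_n(\C)$; it is contractible. Let $A$ be the space of triples $(f,g,\ell)$, where $f\in P$, the polynomial $g$ is monic of degree $p=n-1$ and coprime to $f$, and $\ell_z$ is a logarithm of $r_z=ng(z)/f'(z)$ for each root $z$. No condition is placed on the multiplicities of the roots of $g$.

By Lagrange interpolation, for fixed $f$ the map $g\mapsto(r_z)$ identifies the monic polynomials of degree $n-1$ with the hyperplane $\sum r_z=n$. Thus
\[
A=P\times U,\qquad U=\Big\{\ell\in\C^n\ \Big|\ \sum e^{\ell_z}=n\Big\}.
\]
The space $U$ is the universal abelian cover of the complement of $n$ hyperplanes in general position in $\C^{n-1}$. By Hattori's theorem \cite{Hat75}, this complement is homotopy equivalent to the $(n-1)$-skeleton of the standard cell structure on the $n$-torus. So $U$ is $(p-1)$-connected. Regard $P$ as the submanifold $P\times\{0\}$ of $A$, on which $g=f'/n$. Then $A$ is simply connected, and
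\begin{equation}\label{eq:total}
H_{p-1}(A,P)=0.
\end{equation}

Let $A_q\subset A$ be the locus where $g$ has exactly $q$ distinct roots, and let $A_{\ge q}$ be the open set where it has at least $q$. Define $P_q$ and $P_{\ge q}$ by intersecting with $P$. The map recording $g$ is a submersion both on $A$ and on $P$. Hence $A_q$ is a closed submanifold of $A_{\ge q}$, of complex codimension $p-q$, and it is transverse to $P$.

The pair $(A_q,P_q)$ is a disjoint union of $B_n$-covers of the pairs $(Y_{\kappa'},\Conf_n(\C)[\kappa'])$, where $\kappa'$ runs over the partitions of $n-1$ with $q$ parts. For $q<p$, each such $\kappa'$ has a part greater than $1$. By Lemma \ref{lem:fiber} and Proposition \ref{prop:multiple}, these pairs are $(q-1)$-connected. Therefore
\begin{equation}\label{eq:strata}
H_j(A_q,P_q)=0\qquad\text{for } j\le q-1,\quad q<p.
\end{equation}
By transversality and the Thom isomorphism, there is an exact sequence
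\[
H_{p-2(p-q)}(A_q,P_q)\to H_{p-1}(A_{\ge q+1},P_{\ge q+1})\to H_{p-1}(A_{\ge q},P_{\ge q}).
\]
For $q<p$ we have $p-2(p-q)\le q-1$, so the first group vanishes by \eqref{eq:strata}. Starting from \eqref{eq:total} and increasing $q$, we conclude that
\[
H_{p-1}(A_p,P_p)=0.
\]

Now $A_p$ is the complement of a hypersurface in the simply connected manifold $A$. So it is connected, and its fundamental group is generated by small loops around the hypersurface. It is a $B_n$-cover of $Y_\kappa$, so this fundamental group is $\Lambda$. The small loops are half twists of critical points, which proves the first assertion.

The universal cover of the pair $(A_p,P_p)$ is $(\T(\Sigma),X)\times\widetilde{\Aff}$. As $X$ is $(p-3)$-connected, the relative homology of this cover vanishes below degree $p-1$, and equals $V$ in degree $p-1$. Hence $V_\Lambda=H_{p-1}(A_p,P_p)=0$.
\end{proof}

\begin{proposition}\label{prop:generic}
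For $\kappa=\{1,\dots,1\}$, the space $X$ is $(p-2)$-connected.
\end{proposition}
\begin{proof}
By Lemmas \ref{lem:twist} and \ref{lem:coinv}, $V=V_\Lambda=0$. For $p=2$, this says that $X$ is connected. For $p=3$, the group $\pi_1(X)$ is abelian, so it equals $V$. For $p\ge4$, the space $X$ is simply connected and $(p-3)$-connected, and the Hurewicz theorem applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conn}]
The case $p=1$, which includes the case $n=2$, is part of Lemma \ref{lem:fiber}. Suppose that $n\ge3$ and that the theorem holds with $n-1$ roots. Proposition \ref{prop:multiple} then proves it for every stratum with $n$ roots except the generic one, and Proposition \ref{prop:generic} proves it for the generic one.
\end{proof}

\section{Counting the spheres}\label{sec:end}

Let $\Sigma$ have profile $\kappa$ with $p\ge1$ parts. By Theorem \ref{thm:conn} and \eqref{eq:dim}, the space $X=X(\Sigma,\psi)$ is homotopy equivalent to a $(p-2)$-connected complex of dimension at most $p-1$. It is therefore homotopy equivalent to a countable wedge of $(p-1)$-spheres. We finish by showing that this wedge is infinite.

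\begin{lemma}\label{lem:infinite}
The vector space $H=\widetilde H_{p-1}(X;\Q)$ is infinite-dimensional.
\end{lemma}
\begin{proof}
Put $N=n+p+1\ge4$, and let $G\le\pi_1(\M_{0,N})$ be the stabilizer of $\psi$. It is the kernel of the nonzero homomorphism $\pi_1(\M_{0,N})\to\Z^n$ given by the monodromy of $\ell$. The group $G$ acts freely on $\T(\Sigma)$, and $X/G$ is a union of components of the variety $\mathcal F$. So $X/G$ has the homotopy type of a finite complex.

The rational homology of the pair $(\T(\Sigma),X)$ is $H$, concentrated in degree $p$. For every $\Q G$-module $M$ we thus have exact sequences
\[
H_j(X/G;M)\to H_j(G;M)\to H_{j-p}(G;H\otimes M).
\]
Suppose that $H$ is finite-dimensional. By induction on $j$, the space $H_j(G;M)$ is then finite-dimensional for every finite-dimensional $M$. In particular, the manifold $\T(\Sigma)/G$ has finite-dimensional rational homology.

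This manifold is the homotopy fiber of a map from $\M_{0,N}$ to a torus of positive dimension. Multiplicativity of the Euler characteristic gives $\chi(\M_{0,N})=0$. This is a contradiction, since $\chi(\M_{0,N})=(-1)^{N-3}(N-3)!$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:fiber}, the homotopy fiber is $X$. We have just seen that $X$ is a countably infinite wedge of $(p-1)$-spheres up to homotopy. For $p\ge3$ it is simply connected, so the covering space $X\times\widetilde{\Aff}$ of the stratum is the universal cover.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:groups}]
Statements (1) and (4) follow from the long exact sequence of homotopy groups and the Hurewicz theorem. Theorem \ref{thm:main} also shows that a $K(\Gamma_\kappa,1)$ can be built from the stratum by attaching cells of dimension at least $p$. This gives (2). It gives (3) as well, because the stratum is a quasiprojective variety and so has the homotopy type of a finite complex.
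\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:isores}]
By \cite[Theorem 1.3]{CMST26}, the residue map on $\mathcal H(\mu)$ is a locally trivial fibration over the set of nonresonant vectors. This set is connected, so it suffices to treat the nonresonant vector $\mathbf r=(1,\dots,1,-n)$. For this vector, the projection $\mathcal H(\mu)\to\M_{0,N}$ identifies $\mathcal F_{\mathbf r}$ with $\mathcal F$. The preimage of $\mathcal F$ in $\T(\Sigma)$ is the disjoint union of the spaces $X(\Sigma,\psi)$ over all framings. For $p\ge3$, each of these is simply connected and is an infinite wedge of $(p-1)$-spheres up to homotopy. They are therefore the universal covers of the components of $\mathcal F$. It follows that each component is $\pi_1$-injective in $\M_{0,N}$, and hence in $\mathcal H(\mu)$.
\end{proof}

\end{document}
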